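\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\CP}{\mathbb{CP}^{d-1}}
\newcommand{\Min}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\title[Discreteness of frame-energy minimizers]{Discreteness of
\texorpdfstring{$p$}{p}-frame energy minimizers for all but finitely many
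noninteger exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bilyk, Glazyrin, Matzke, Park, and Vlasiuk conjectured that every
probability measure on $\mathbb S^{d-1}$ minimizing the energy with kernel
$\abs{x\cdot y}^p$ has finite support unless $p$ is an even integer. We
prove the conjecture in every dimension for all irrational $p$, for all
sufficiently large noninteger $p$, for $p\le3$, and for rational $p$ with
denominator at least $d-1$. In each dimension this leaves only finitely
many noninteger exponents, and on $\mathbb S^2$ it leaves none. We also
show that the kernel is positive semidefinite on some infinite set exactly
when $p$ is a fraction with denominator less than $d$, and that away from
these fractions the sizes of such sets are locally uniformly bounded. The
proofs extend positivity to a complex analytic hull and, for large
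rational exponents, combine a genus bound with hyperbolic geometry. Odd
exponents $p\ge5$ remain open in general.
\end{abstract}
\maketitle

\section{Introduction}

Let $d\ge2$ and $p>0$. The $p$-frame energy of a Borel probability measure
$\mu$ on $\Sph$ is
\[
 I_p(\mu)=\iint K_p(x,y)\,d\mu(x)\,d\mu(y),\qquad
 K_p(x,y)=\abs{x\cdot y}^p .
\]
We write $e(p)$ for its minimum and $\Min_p$ for the set of minimizers.
For $p\in2\N$ the uniform measure $\sigma$ belongs to $\Min_p$. Bilyk,
Glazyrin, Matzke, Park, and Vlasiuk conjectured that for every other $p$
all minimizers have finite support \cite[Conjecture~1.1]{BGMPV1}, and
proved that the supports have empty interior. The minimizers are known for
$p<2$ \cite{EO} and in certain ranges of $(d,p)$ that admit tight designs
\cite{BGMPV2}.

The closest earlier results are due to Park. In \cite{Park1} he proved the
conjecture for $d=2$, and for reduced fractions $p=a/b$ with $b\ge d$. In
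\cite{Park2} he added an explicit support bound for those fractions. At
irrational exponents his results need an extra hypothesis on the
minimizer: that $K_p$ has finite rank on its support \cite{Park1,Park2},
or that the support is semialgebraic \cite{Park2}. Thus, in a general
dimension, the conjecture was known for only countably many $p>2$. Our
main result covers all exponents outside a discrete set.

\begin{theorem}[Discreteness]\label{thm:main}
For each $d\ge2$ there is $p_d<\infty$ with the following property. Let
$p>0$, $p\notin2\N$. Then every $\mu\in\Min_p$ has finite support in each
of these cases:
\begin{enumerate}
\item $p$ is irrational;
\item $p=a/b$ in lowest terms and $b\ge d-1$;
\item $p\le3$;
\item $p$ is not an integer and $p\ge p_d$.
\end{enumerate}
In particular, the conjecture holds for all but finitely many noninteger
exponents in each dimension, and for all noninteger exponents on
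$\mathbb S^2$.
\end{theorem}

Call $S\subseteq\Sph$ \emph{$p$-positive} if $K_p$ is positive
semidefinite on $S\times S$. Minimizing supports are $p$-positive, and
case (1) uses nothing else about them. Put
\[
 \cR_d=\{a/b:\ a,b\in\N,\ b\le d-1\},
\]
a closed discrete subset of $(0,\infty)$.

\begin{theorem}[Positive sets]\label{thm:positive}
The sphere $\Sph$ contains an infinite $p$-positive set if and only if
$p\in\cR_d$. Moreover, for each compact $J\subset(0,\infty)\setminus\cR_d$
there is $N(d,J)<\infty$ such that every $p$-positive set with $p\in J$
has at most $N(d,J)$ points.
\end{theorem}

This removes the rank hypothesis from \cite[Theorem~1.2]{Park1}. Off
$\cR_d$, it gives a locally uniform support bound without the Hessian
hypothesis of \cite[Theorem~1.3]{Park1}. It also shows that the set of
exponents at which all minimizers are finitely supported is open, a
question left unsettled in \cite{Park1}: the complement of this set lies
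in $\cR_d$.

The new step in Theorem~\ref{thm:positive} is that positivity passes from
a set to an analytic subvariety of a complex ball of \emph{fixed} radius.
The ball can then be recentered repeatedly, and the maximum principle
drives the variety toward a zero of the inner product. Continuation of
Hilbert-valued maps goes back to Calabi \cite{Calabi}. Park used it on
algebraic curves \cite[Section~4]{Park2}, and the Wronskian bound that
ends our argument is taken from his papers.

For $p\in\cR_d$ positivity cannot suffice, and minimality must be used
again. Section~\ref{sec:rational} attaches to an infinite support an
algebraic curve whose genus is at most a constant times $p$ times its
degree, and proves cases (2) and (3). Section~\ref{sec:large} shows that
for large $p$ a minimizing support is too dense for such a curve to exist.

We do not prove the full conjecture. The exponents not covered are the
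odd integers $p\ge5$ when $d\ge3$, and the finitely many reduced fractions
$a/b\in(3,p_d)$ with $2\le b\le d-2$. The constants $p_d$ and $N(d,J)$
come from compactness and are not explicit.

On $\C^d$ we write $z\cdot w=\sum z_iw_i$ and $\ip zw=z\cdot\bar w$.
Standard facts on complex analytic sets are used as in \cite{Chirka}.

\section{Variational structure}\label{sec:variational}

Let $F_\mu(z)=\int\abs{z\cdot y}^p\,d\mu(y)$ for $z\in\R^d$. We quote the
following from \cite[Lemma~2.1 and Theorem~1.1(1)]{Park1}; for support
positivity see also \cite{BGMPV1}.

\begin{lemma}[Contact, positivity, and replacement]\label{lem:known}
\leavevmode
\begin{enumerate}
\item A continuous nonnegative symmetric kernel on a compact metric space
is positive semidefinite on the support of each probability measure
minimizing its energy.
\item If $\mu\in\Min_p$, then $F_\mu(z)\ge e(p)\norm z^p$ on $\R^d$, with
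equality on $\supp\mu$. Also $e(p)>0$.
\item If $p$ is rational and $\mu\in\Min_p$, there is a finitely supported
$\nu\in\Min_p$ with $F_\nu=F_\mu$ on $\supp\mu$.
\end{enumerate}
\end{lemma}

We also need minimizing supports to be dense at a scale well below
$p^{-1/2}$. We show that a minimizer is nearly a spherical design, and
then use the familiar polynomial test for the covering radius of a design.

\begin{lemma}[Density of the support]\label{lem:dense}
If $p$ is sufficiently large in terms of $d$, and $S=\supp\mu$ with
$\mu\in\Min_p$, then every point of $\Sph$ is within distance $p^{-5/6}$
of $S\cup(-S)$.
\end{lemma}

\begin{proof}
Implied constants depend only on $d$. Let $\mathcal H_k\subset L^2(\sigma)$
be the space of spherical harmonics of degree $k$, with reproducing kernel
$Z_k$. For $k\ge1$ we have $\abs{Z_k}\le\dim\mathcal H_k\lesssim k^{d-2}$.
The kernel $K_p$ acts on $\mathcal H_k$ by a scalar $\lambda_k$, which
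vanishes for odd $k$. The classical formula for these multipliers (see
\cite{Rubin}) gives
\[
 \lambda_0=I_p(\sigma),\qquad
 \lambda_{k+2}=\frac{p-k}{p+k+d}\,\lambda_k\quad(k\text{ even}).
\]
From now on $k$ is even. Let $k_0$ be the least even integer with
$k_0\ge p$. For $k\ge p\ge3d$ the ratio above has modulus at most
$1-2d/(k+2)\le(k/(k+2))^d$. Hence
$\sum_{k>k_0}\abs{\lambda_k}\dim\mathcal H_k\lesssim p^d\lambda_{k_0}$,
and $K_p=\sum\lambda_kZ_k$ uniformly.

The number $m_k=\iint Z_k\,d\mu\,d\mu$ is the squared norm of $\mu$ as a
functional on $\mathcal H_k$. From $I_p(\mu)\le\lambda_0$ we get
$\sum_{0<k\le k_0}\lambda_km_k\lesssim p^d\lambda_{k_0}$. The $\lambda_k$
are positive and decreasing for $k\le k_0$, and the ratio is at most $1/3$
once $k\ge p/2$. Therefore $\sum_{0<k\le p/2}m_k\lesssim p^d3^{-p/4}$, and
\begin{equation}\label{eq:design}
 \Bigl|\int R\,d\mu-\int R\,d\sigma\Bigr|
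 \lesssim p^{d/2}3^{-p/8}\norm R_\infty
\end{equation}
for every even polynomial $R$ of degree at most $p/2$.

Put $\rho=p^{-5/6}$, and suppose that a unit vector $x$ satisfies
$\abs{x\cdot y}\le\cos\rho$ for all $y\in S$. Let $n=\lfloor p/4\rfloor$
and $R(y)=\mathsf T_n(x\cdot y/\cos\rho)^2$, where $\mathsf T_n$ is the
Chebyshev polynomial. Then $R\le1$ on $S$. Polynomials of degree at most
$n$ on $\Sph$ form a rotation-invariant space of dimension $O(p^{d-1})$,
so $\norm R_\infty\lesssim p^{d-1}\int R\,d\sigma$. For large $p$,
\eqref{eq:design} now gives $\norm R_\infty\lesssim p^{d-1}$. This is
impossible, because $R(x)\ge\frac14(1+\rho)^{2n}$ grows faster than every
power of $p$.
\end{proof}

\section{Irrational exponents: analytic hulls and continuation}
\label{sec:irrational}

\subsection{The hull of a positive set}

Let $B$ be the open unit ball of $\C^n$. We use the symmetric Fock space
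$\cF=\bigoplus_{j\ge0}\Sym^j\C^n$, normed as a subspace of the full tensor
algebra; this is the Drury--Arveson space \cite{Arveson}. The map
$\kappa:B\to\cF$, $\kappa(u)=(u^{\otimes j})_{j\ge0}$, is holomorphic. Let
$T_p$ act on $\Sym^j\C^n$ as multiplication by $\binom pj$. These
self-adjoint operators are strongly continuous in $p>0$ and uniformly
bounded for bounded $p$, and
\[
 \ip{T_p\kappa(u)}{\kappa(v)}=k_p(u,v):=(1+\ip uv)^p\qquad(u,v\in B),
\]
with the principal branch. For $g\in\cF$ put $\hat g(u)=\ip{\kappa(u)}g$.
For a closed subspace $E\subseteq\cF$ define
\[
 Z(E)=\{u\in B:\kappa(u)\in E\}
     =\{u\in B:\hat g(u)=0\text{ for all }g\in E^\perp\}.
\]
As the common zero set of a family of holomorphic functions, $Z(E)$ is an
analytic subset of the whole ball $B$. Near each point it is cut out by
finitely many members of the family.

\begin{lemma}[Extension to the hull]\label{lem:hull}
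Let $U$ be a set and $H$ a Hilbert space. Suppose $u:U\to B$ and
$h:U\to H$ satisfy $\ip{h(s)}{h(t)}=k_p(u(s),u(t))$. Then there are an
analytic subset $Z$ of $B$ containing $u(U)$ and a holomorphic map
$\tilde h:B\to H$ such that $\tilde h\circ u=h$ and
$\norm{\tilde h(v)}^2=(1+\norm v^2)^p$ for all $v\in Z$.
\end{lemma}

\begin{proof}
Let $E$ be the closed span of $\kappa(u(U))$, with orthogonal projection
$\Pi$. For a finite sum $f=\sum a_i\kappa(u(s_i))$ we have
$\norm{\sum a_ih(s_i)}^2=\ip{T_pf}f$. Since $T_p$ is bounded, the rule
$\kappa(u(s))\mapsto h(s)$ defines a bounded linear map $\Lambda:E\to H$,
and $\norm{\Lambda f}^2=\ip{T_pf}f$ on $E$. Take $Z=Z(E)$ and
$\tilde h=\Lambda\Pi\kappa$.
\end{proof}

The next lemma produces a hull of positive dimension from large finite
sets. It is the source of the uniform bound in Theorem~\ref{thm:positive}.

\begin{lemma}[Limits of large positive sets]\label{lem:limit}
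Let $p_m\to p>0$ and $\varepsilon_m\to0$. Suppose $k_{p_m}$ is positive
semidefinite on a finite set $A_m\subset\varepsilon_mB$, and
$\#A_m\to\infty$. Then there is a closed subspace $E\subseteq\cF$ such
that $\ip{T_pf}f\ge0$ for all $f\in E$ and $Z(E)$ has positive dimension.
\end{lemma}

\begin{proof}
Let $L_i$ be the operator on $\cF$ that kills $\Sym^0\C^n$ and sends
$u^{\otimes j}$ to $u_iu^{\otimes(j-1)}$. The $L_i$ are commuting
contractions, and $L_i\kappa(u)=u_i\kappa(u)$. Expanding the first $N$
tensor factors in the standard basis gives
\begin{equation}\label{eq:tail}
 \sum_{i_1,\ldots,i_N}\norm{L_{i_1}\cdots L_{i_N}f}^2=\norm{f_{\ge N}}^2,
\end{equation}
where $f_{\ge N}$ is the part of $f$ of degree at least $N$.

List $A_m$ as $u^{m,1},u^{m,2},\ldots$. The vectors $\kappa(u^{m,k})$ are
linearly independent, by polynomial interpolation. Let
$f_{m,1},f_{m,2},\ldots$ be their Gram--Schmidt orthonormalization. For
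any indices $i_1,\ldots,i_N$, the operator
$\prod_{k=1}^N(L_{i_k}-u^{m,k}_{i_k})$ kills
$\kappa(u^{m,1}),\ldots,\kappa(u^{m,N})$, and hence $f_{m,N}$. Thus
\[
 \norm{L_{i_1}\cdots L_{i_N}f_{m,N}}\le(1+\varepsilon_m)^N-1
 \longrightarrow0\qquad(m\to\infty).
\]
By \eqref{eq:tail} and a diagonal argument, we may assume that for every
$N$ the vectors $f_{m,N}$ converge in norm to a vector $f_N$ of degree
less than $N$. The $f_N$ are orthonormal. By passage to the limit, the
span of $f_1,\ldots,f_N$ is invariant under the $L_i$, and the form
$\ip{T_pf}f$ is nonnegative on it. The closed span $E$ of all the $f_N$
inherits both properties. Since $f_1$ has degree zero, $0\in Z(E)$.

Suppose $0$ is isolated in $Z(E)$. By the local analytic Nullstellensatz
there are $g_1,\ldots,g_l\in E^\perp$ and $q\in\N$ such that every germ
vanishing to order $q$ at $0$ lies in the ideal generated by the
$\hat g_k$. Let $g\in\Sym^j\C^n$ with $j\ge q$, and write
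$\hat g=\sum\phi_k\hat g_k$ with holomorphic germs $\phi_k$. The space
$E^\perp$ is invariant under $L_i^*$, and $L_i^*$ corresponds to
multiplication by $u_i$. So, given $N$, replacing the $\phi_k$ by their
Taylor polynomials of degree $N$ yields $g'\in E^\perp$ such that
$\hat g-\widehat{g'}$ vanishes to order $N$ at $0$. Then $g-g'$ has no
component of degree less than $N$, and $\ip{f_N}g=\ip{f_N}{g'}=0$. Thus
every $f_N$ has degree less than $q$, which is impossible for an infinite
orthonormal sequence.
\end{proof}

\subsection{Continuation to a zero of the inner product}

For finite-dimensional $H$, the rationality of $p$ in the next statement
follows from a theorem of Cheng, Di~Scala, and Yuan \cite{CDY}. Here $H$
is arbitrary.

\begin{proposition}\label{prop:rigidity}
Let $p>0$, let $H$ be a complex Hilbert space, and let $\gamma$ and $h$ be
holomorphic maps from a disk to $\C^d\setminus\{0\}$ and to $H$. If
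$\norm h=\norm\gamma^p$ and the induced map $[\gamma]$ to $\CP$ is
nonconstant, then $p\in\cR_d$.
\end{proposition}

\begin{proof}
A \emph{$k$-patch in $\C^r$}, where $k\ge1$, is a pair of holomorphic maps
$\gamma:U\to\C^r\setminus\{0\}$ and $h:U\to H$ on a ball $U\subset\C^k$
such that $[\gamma]$ is an immersion and $\norm h=\norm\gamma^p$. By
hypothesis there is a $1$-patch in $\C^d$. Choose the least $r\le d$ for
which $\C^r$ has a patch, and then the largest $k$ for which $\C^r$ has a
$k$-patch.

Take a $k$-patch, and shrink it so that
$\operatorname{Re}\ip{\gamma(s)}{\gamma(t)}>0$. Polarizing the identity
$\norm h^2=\ip\gamma\gamma^p$ gives
$\ip{h(s)}{h(t)}=\ip{\gamma(s)}{\gamma(t)}^p$. Let $(\gamma_0,h_0)$ be its
restriction to a linear disk $\Delta\subseteq U$. By minimality of $r$,
the vectors $\gamma_0(t)$ span $\C^r$. Hence the Wronskian of the
coordinates of $\gamma_0$ is nonzero at some $t_0\in\Delta$. Put
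$w=\gamma_0(t_0)$.

Call a $k$-patch $(\gamma,h)$ in $\C^r$ \emph{linked} if
\begin{equation}\label{eq:linked}
 \abs{\ip{h(s)}{h_0(t)}}=\abs{\ip{\gamma(s)}{\gamma_0(t)}}^p
 \qquad(s\in U,\ t\in\Delta).
\end{equation}
The patch just chosen is linked. Let $\Omega$ be the set of unit vectors
proportional to a value $\gamma(s)$ of a linked patch, and let
$\delta=\inf_{c\in\Omega}\abs{\ip cw}$.

\smallskip\noindent\emph{Step 1: linked patches extend across a fixed
ball.} Let $c\in\Omega$ be proportional to $\gamma(s_0)$, and let $B$ be
the unit ball of the Hermitian complement of $c$. Shrink $U$ around $s_0$,
divide $\gamma$ by $\ip\gamma c$, and divide $h$ by a branch of
$\ip\gamma c^p$. The patch remains linked, and now $\gamma=c+u$ with an
immersion $u:U\to B$ and $u(s_0)=0$. By polarization,
Lemma~\ref{lem:hull} applies. Let $V$ be an irreducible component of the
resulting set $Z$ that contains $u(U)$.

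Near each regular point of $V$, the maps $v\mapsto c+v$ and $\tilde h$
form a patch. Maximality of $k$ therefore gives $\dim V=k$. It follows
that $u(U)$ contains a nonempty open subset of the connected manifold
$V_{\rm reg}$. Fix $t\in\Delta$, and put
$\phi(v)=\ip{\tilde h(v)}{h_0(t)}$ and $\psi(v)=\ip{c+v}{\gamma_0(t)}$.
On that open subset, $\abs\phi^2=\abs\psi^{2p}$. If $\psi$ vanishes
identically on $V$, so does $\phi$. Otherwise both sides are real analytic
on the connected dense set $V_{\rm reg}\setminus\{\psi=0\}$. In either
case the identity holds on $V$. So the patches at the regular points of
$V$ are linked, and by density
\begin{equation}\label{eq:lower}
 \abs{\ip{c+v}w}\ge\delta\,(1+\norm v^2)^{1/2}\qquad(v\in V).
\end{equation}

\smallskip\noindent\emph{Step 2: $\delta=0$.} Suppose $\delta>0$. Then
$1/\ip{c+v}w$ is holomorphic on $V$. Since $V$ is an irreducible analytic
subset of $B$ of positive dimension through $0$, the maximum modulus of
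this function on $V\cap\{\norm v\le1/2\}$ is attained where $\norm v=1/2$.
By \eqref{eq:lower}, $\abs{\ip cw}\ge\delta\sqrt{5/4}$. As $c\in\Omega$
was arbitrary, this contradicts the definition of $\delta$.

\smallskip\noindent\emph{Step 3: a zero of low order.} Choose
$c_j\in\Omega$ converging to a unit vector $c_\infty$ orthogonal to $w$.
The function $\ip{\gamma_0(t)}{c_\infty}$ vanishes at $t_0$, but not
identically, because $\gamma_0$ spans $\C^r$. By Hurwitz's theorem, for
large $j$ the function $\ip{\gamma_0(t)}{c_j}$ has a zero at a point where
the Wronskian is nonzero. The order $b$ of this zero is at most $r-1$. By
\eqref{eq:linked}, $\abs{\ip{\gamma_0(t)}{c_j}}^p$ is the modulus of a
holomorphic function of $t$. Hence $bp\in\N$, and $p\in\cR_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive} and
Theorem~\ref{thm:main}\textup{(1)}]
Suppose there are finite $p_m$-positive sets $S_m$ with $p_m\in J$ and
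$\#S_m\to\infty$. We may assume $p_m\to p\in J$. After passing to subsets
by the pigeonhole principle and rotating, we may also assume that the
$S_m$ lie in caps shrinking to $(1,0,\ldots,0)$. Write their points as
$(1,u)/(1+\norm u^2)^{1/2}$ with $u\in A_m\subset\R^{d-1}$. The matrix of
$k_{p_m}$ on $A_m$ is diagonally congruent to that of $K_{p_m}$ on $S_m$,
so Lemma~\ref{lem:limit} applies.

Let $\Pi$ be the projection onto the resulting space $E$. Then
$\Pi T_p\Pi\ge0$, and the holomorphic map
$h(u)=(\Pi T_p\Pi)^{1/2}\kappa(u)$ satisfies $\norm{h(u)}=\norm{(1,u)}^p$
on $Z(E)$. Restrict to a disk in $Z(E)$. Proposition~\ref{prop:rigidity}
gives $p\in\cR_d$, a contradiction. This proves the uniform bound, and
with Lemma~\ref{lem:known}(1) it proves Theorem~\ref{thm:main}(1).

The converse is Park's example \cite[Section~3]{Park1}. For $b\le d-1$,
the points $(\cos t,\sin t)^{\otimes b}$, $0\le t\le1$, lie in
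$\Sym^b\R^2\cong\R^{b+1}$. On them $K_{a/b}$ is the positive semidefinite
kernel $\cos^a(s-t)$.
\end{proof}

\begin{corollary}
Let $p>0$ be irrational, and let $Y$ be a nonempty compact subset of a
real, complex, or quaternionic projective space. Every probability measure
on $Y$ minimizing the energy with kernel $\abs{x^*y}^p$, where $x,y$ are
unit representatives, has finite support.
\end{corollary}

\begin{proof}
The map $x\mapsto xx^*$ embeds $Y$ in the unit sphere of the real space of
Hermitian matrices and turns the kernel into $K_{p/2}$. Apply
Lemma~\ref{lem:known}(1) and Theorem~\ref{thm:positive}.
\end{proof}

\section{Rational exponents: a curve of controlled genus}
\label{sec:rational}

\subsection{Construction of the curve}

We use the following case of a theorem of Chardin and Philippon
\cite[Corollaire~3]{CP}; see also \cite[Section~2.1]{BS}. Let
$X\subseteq\CP$ be a curve of degree $D$ that is an irreducible component
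of the common zero set of forms of degree at most $\delta$. Then for all
large $l$ its Hilbert function is at least $D(l-(d-2)(\delta-1)+1)$. For
large $l$ the Hilbert function equals $Dl+1-g_a$, where the arithmetic
genus $g_a$ is at least the genus $g$ of the normalization. Hence
\begin{equation}\label{eq:genus}
 g\le d\,\delta D .
\end{equation}

Let $x:M\to X$ be the normalization. We also write $x(s)$ for a local
holomorphic lift to $\C^d\setminus\{0\}$, and we do not distinguish points
of $\CP$ from vectors representing them. Call $y\in\C^d$ \emph{$b$-fold}
if $x\cdot y$ either vanishes identically on $M$ or has only zeros of
order divisible by $b$. By Hurwitz's theorem, the $b$-fold vectors form a
closed set.

\begin{proposition}\label{prop:curve}
Let $p=a/b$ in lowest terms, and let $S\subseteq\Sph$ be infinite,
compact, and $p$-positive. There is an irreducible curve $X\subseteq\CP$,
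of some degree $D$, whose normalization has genus at most $4abdD$ and for
which every point of $S\cup X\cup\overline X$ is $b$-fold. Here
$\overline X$ is the complex conjugate curve.
\end{proposition}

\begin{proof}
Write $K_p(z,y)=\Phi(z)\cdot\Phi(y)$ on $S$, with $\Phi$ taking values in
a real Hilbert space. As in \cite[Section~3.1]{Park1}, we compare tensor
powers. The families $\Phi(z)^{\otimes2b}$ and $z^{\otimes2a}$, $z\in S$,
have the same Gram kernel $(z\cdot y)^{2a}$, so the first is the image of
the second under a linear map. Fix an accumulation point $x_0$ of $S$ and
contract $2b-1$ factors with $\Phi(x_0)$. This gives a homogeneous
polynomial map $P$ of degree $2a$, with values in a finite-dimensional
space, such that
\[
 P(z)=K_p(z,x_0)^{2b-1}\Phi(z)\qquad(z\in S).
\]
Put $n=2a(2b-1)$. For $z,y\in S$ we obtain
\begin{align}
 (P(z)\cdot\Phi(y))^{2b}&=(z\cdot x_0)^n(z\cdot y)^{2a},\label{eq:id1}\\
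 (P(z)\cdot P(y))^{2b}&=(z\cdot x_0)^n(y\cdot x_0)^n(z\cdot y)^{2a}.
 \label{eq:id2}
\end{align}
Let $V\subseteq\CP$ be the common zero set of all forms of degree $4ab$
that vanish on $S$. It is invariant under conjugation. Both identities are
homogeneous of degree $4ab$ in $z$, and the second is also homogeneous of
that degree in $y$. Therefore \eqref{eq:id1} holds on $V\times S$, and
\eqref{eq:id2} holds first on $V\times S$ and then on $V\times V$.

The point $x_0$ is not isolated in $V$, so it lies on a component $V'$ of
positive dimension. Cut $V'$ by $\dim V'-1$ general hyperplanes, and let
$X$ be a component of the section. This curve is contained neither in
$\{z\cdot x_0=0\}$ nor in another component of $V$. So it is a component
of a set defined in degree at most $4ab$, and \eqref{eq:genus} gives the
genus bound.

Fix $s\in M$. Let $y\in S$, or let $y\in V$ with $y\cdot x_0\ne0$, and
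assume $x\cdot y\not\equiv0$. Take orders in \eqref{eq:id1} or
\eqref{eq:id2}. Since $a$ and $b$ are coprime,
\[
 \ord_s(x\cdot y)\equiv\ord_s(x\cdot x_0)\pmod b .
\]
The choice $y=\overline{x(s')}$, with $s'\ne s$ close to $s$, is allowed
and makes the left side zero. Hence $b$ divides $\ord_s(x\cdot x_0)$, and
all these vectors $y$ are $b$-fold. The finitely many remaining points of
$X\cup\overline X$ are $b$-fold by closedness.
\end{proof}

\subsection{The denominator \texorpdfstring{$d-1$}{d-1}}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(2)}]
Theorem~\ref{thm:positive} covers $b\ge d$. The cases $d=2$ and $p<2$ are
known \cite[Theorem~4.1 and Proposition~2.2]{Park1}. So let $b=d-1\ge2$
and $p>2$. Suppose $\mu\in\Min_p$ has infinite support $S$, and take $X$
from Proposition~\ref{prop:curve}.

We first show that $X$ is a rational normal curve. Let $r$ be the
dimension of its linear span in $\C^d$. Let $\Sigma\subset M$ be the
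finite zero set of the Wronskian of $x$ in a basis of this span. Off
$\Sigma$, a function $x\cdot y\not\equiv0$ vanishes to order at most
$r-1$. The points $y\in\overline X$ give infinitely many different
divisors of degree $D$, and these cannot all be supported on $\Sigma$.
Hence $b\le r-1$, that is, $r=d$.

For $t\notin\Sigma$ there is then exactly one $y\in\CP$ for which
$x\cdot y$ vanishes to order at least $b$ at $t$. All points of $X$ are
$b$-fold, so the hyperplane $\{y:x(t)\cdot y=0\}$ meets $X$ in a single
point. For all but finitely many $t$, this hyperplane avoids $x(\Sigma)$
and the singular points of $X$. The intersection multiplicity is then at
most $b$ and divisible by $b$. Thus $D=b$, and $X$ is a rational normal
curve.

The map $y\mapsto x\cdot y$ now identifies $\C^d$ with the binary forms of
degree $b$, and the $b$-fold vectors with the $b$th powers of linear
forms. These powers form an irreducible curve containing both $X$ and $S$,
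so $S\subset X$. Having infinitely many real points, $X$ admits a real
polynomial parametrization $x(t)$ of degree $b$. We choose it so that
$x(0)=x_0$ is an accumulation point of $S$. For $y\in S$ with
$x_0\cdot y\ne0$,
\[
 x(t)\cdot y=(x_0\cdot y)(1+s_yt)^b,
\]
where $s_y$ is real and determines $y$ up to sign.

By Lemma~\ref{lem:known}(2), $d\pi(y)=\abs{x_0\cdot y}^p\,d\mu(y)/e(p)$ is
a probability measure, and $\nabla F_\mu(x_0)=p\,e(p)x_0$. Pairing the
last identity with $x(t)$ gives
\[
 \int(1+s_yt)^b\,d\pi(y)=(1+s_{x_0}t)^b .
\]
Since $b\ge2$, the coefficients of $t$ and $t^2$ show that $s_y$ has mean
$s_{x_0}$ and variance zero. Thus $\pi$ is carried by $\{\pm x_0\}$. This
makes $x_0$ an isolated point of $S$, a contradiction.
\end{proof}

\subsection{The range \texorpdfstring{$p\le3$}{p at most 3}}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(3)}]
By case (1) and the known result for $p<2$, we may assume that
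$p\in(2,3]$ is rational. Let $\mu\in\Min_p$, and let
$\nu=\sum w_j\delta_{y_j}$ be as in Lemma~\ref{lem:known}(3). The function
$G(z)=F_\nu(z)-e(p)\norm z^p$ is nonnegative, semialgebraic, and $C^2$,
and it vanishes on $\supp\mu$.

If this support is infinite, the semialgebraic set $\{G=0\}\cap\Sph$
contains a regular real-analytic arc \cite[Section~2.9]{BCR}. Along the
arc, each $z\cdot y_j$ vanishes either identically or at isolated points.
So there is a point $x$ of the arc, with unit tangent $v$, such that
$x\cdot y_j=0$ implies $v\cdot y_j=0$. For small $s$,
\[
 G(x+sv)=\sum_{x\cdot y_j\ne0}w_j\abs{x\cdot y_j}^p(1+r_js)^p
         -e(p)(1+s^2)^{p/2},\qquad r_j=\frac{v\cdot y_j}{x\cdot y_j}.
\]
The gradient of $G$ vanishes along the arc, so $\Hess G(x)[v,v]=0$. The
displayed function is therefore analytic, nonnegative, and $O(s^3)$. Its
cubic coefficient must vanish, and its quartic coefficient must be
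nonnegative. But the quartic coefficient is
\[
 \binom p4\sum_{x\cdot y_j\ne0}w_j\abs{x\cdot y_j}^pr_j^4
 -e(p)\binom{p/2}2,
\]
which is negative for $2<p\le3$.
\end{proof}

\section{Large noninteger exponents}\label{sec:large}

When $b\ge2$, the curve of Proposition~\ref{prop:curve} crosses none of
the hyperplanes $\{z\cdot y=0\}$, $y\in S\cup X$, transversally. For large
$p$, the hyperplanes with $y\in S$ are so dense that $X$ must nearly
follow complexified real lines. We show that such a curve has to cross one
of the hyperplanes with $y\in X$. Both steps use the following holomorphic
analogue of Glaeser's inequality.

\begin{lemma}\label{lem:glaeser}
If $f$ is bounded and holomorphic on $\{\abs\zeta<\delta\}$ and has no
simple zero, then $\abs{f'(0)}^2\le6\delta^{-2}\abs{f(0)}\sup\abs f$.
\end{lemma}

\begin{proof}
By scaling we may assume $\delta=\sup\abs f=1$ and
$c=\abs{f'(0)}\in(0,1]$. On the circle $\abs\zeta=c/4$, Cauchy's estimates
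give $\abs{f(\zeta)-f(0)-f'(0)\zeta}\le c^2/12$, while
$\abs{f'(0)\zeta}=c^2/4$. If $\abs{f(0)}<c^2/6$, Rouch\'e's theorem gives
exactly one zero inside the circle, counted with multiplicity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(4)}]
Fix $d$. Suppose that, along a sequence of noninteger exponents
$p\to\infty$, there are minimizers with infinite support $S$. We suppress
the index and pass to subsequences freely. Implied constants are
independent of $p$.

By Theorem~\ref{thm:positive}, $p=a/b$ with $2\le b<d$, so $ab\le d^2p$.
Take $x:M\to X$ from Proposition~\ref{prop:curve}. Replace $M$ by a double
cover branched at six points, so that its genus is at least two, and let
$D$ now denote the degree of a hyperplane divisor on $M$. The genus is
still $O(pD)$, and
\begin{equation}\label{eq:nosimple}
 x\cdot y\text{ has no simple zero on }M\qquad(y\in S\cup X).
\end{equation}
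By Lemma~\ref{lem:dense}, $S\cup(-S)$ is $\rho$-dense in $\Sph$, where
$\rho=p^{-5/6}$.

Give $M$ the hyperbolic metric induced by $\abs{d\zeta}/(1-\abs\zeta^2)$
on the unit disk, with area element $dA$. Norms of differentials on $M$
refer to this metric. Give $\CP$ the Fubini--Study metric in which lines
have area one. The Gauss--Bonnet theorem and the degree formula give
\begin{equation}\label{eq:areas}
 \int_MdA\lesssim pD,\qquad\int_M\abs{dx}^2\,dA=D .
\end{equation}
For $s\in M$, let $\gamma_s$ be the composition of $x$ with a universal
covering map from the unit disk that sends $0$ to $s$.

\smallskip\noindent\emph{Step 1: $\abs{dx}\lesssim1$ on $M$.} We use
Brody's rescaling \cite{Brody}. Suppose
$\Lambda=\max\abs{dx}\to\infty$, and let the maximum be attained at $s$.
The maps $\zeta\mapsto\gamma_s(\zeta/\Lambda)$ have locally uniformly
bounded derivatives, of norm one at $0$. A subsequence converges to a
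nonconstant holomorphic map $\gamma:\C\to\CP$. By \eqref{eq:nosimple},
Hurwitz's theorem, and $\rho\to0$, the function $\gamma\cdot y$ has no
simple zero for any $y\in\R^d$. However, some ratio $\gamma_i/\gamma_j$ of
coordinates is nonconstant. By Picard's theorem, it takes all but
countably many real values $c$ at a noncritical point where
$\gamma_j\ne0$. At such a point $\gamma_i-c\gamma_j$ has a simple zero, a
contradiction.

\smallskip\noindent\emph{Step 2: area accumulates at an isotropic point.}
The push-forwards of $\abs{dx}^2dA/D$ under $x$ are probability measures,
and we may assume that they converge weakly. The support of the limit
meets the quadric $Q=\{z\cdot z=0\}$. Indeed, otherwise we could choose a
smooth closed two-form $\Theta$, Poincar\'e dual to $Q$, whose support is
disjoint from that of the limit. This would give
$2D=\int_Mx^*\Theta=o(D)$.

After a real orthogonal change of coordinates, a point of $Q$ in the
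support of the limit is $z_0=(1,i,0,\ldots,0)$. Near $z_0$ we represent
points by vectors
\[
 z=(1,\tau,\alpha+\tau\beta),\qquad
 \operatorname{Im}\tau>0,\quad\alpha,\beta\in\R^{d-2}.
\]
Put $\ell=(\alpha,\beta)$; it labels the complexified real line through
$z$. The pair $(\tau,\ell)$ is a smooth coordinate system. For $0<r<1$ let
$U_r=\{\abs{\tau-i}<r,\ \abs\ell<r\}$ and $M_r=x^{-1}(U_r)$. We regard
$\tau$ and $\ell$ also as functions on $M_r$. By the choice of $z_0$,
\begin{equation}\label{eq:mass}
 \liminf_{p\to\infty}\frac1D\int_{M_r}\abs{dx}^2\,dA>0
 \qquad\text{for each fixed }r .
\end{equation}
By Step~1 there is a fixed $\delta\in(0,1/2)$ such that $\gamma_s$ maps
the disk $\Delta=\{\abs\zeta<\delta\}$ into $U_{3/4}$ when $s\in M_{1/2}$,
and into $U_{1/2}$ when $s\in M_{1/4}$.

\smallskip\noindent\emph{Step 3: $\ell$ varies slowly.} Let
$s\in M_{1/2}$ and $1\le j\le d-2$. Consider the real vector
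$y^0=(-\alpha_j(s),-\beta_j(s),\mathbf e_j)$, where $\mathbf e_j$ is the
$j$th basis vector of $\R^{d-2}$. On $\Delta$, the holomorphic function
$f_0=\gamma_s\cdot y^0$ equals
\[
 (\alpha_j-\alpha_j(s))+\tau\,(\beta_j-\beta_j(s)).
\]
Thus $f_0(0)=0$ and $df_0=d\alpha_j+\tau\,d\beta_j$ at $0$. As
$\alpha_j,\beta_j$ are real and $\abs{\tau(s)-i}<1/2$, we have
$\abs{d\alpha_j}+\abs{d\beta_j}\lesssim\abs{f_0'(0)}$ at $s$.

Some real multiple $y$ of a point of $S$ satisfies
$\norm{y-y^0}\lesssim\rho$. The function $\gamma_s\cdot y$ differs from
$f_0$ by $O(\rho)$ on $\Delta$ and has no simple zero.
Lemma~\ref{lem:glaeser} and Cauchy's estimate give
\[
 \abs{f_0'(0)}\lesssim
 \rho+\rho^{1/2}\bigl(\rho+\sup\nolimits_\Delta\abs{f_0}\bigr)^{1/2}.
\]
Since $f_0$ is uniformly bounded, $\abs{d\ell}\lesssim\rho^{1/2}$ on
$M_{1/2}$. For $s\in M_{1/4}$, this first estimate gives
$\sup_\Delta\abs{f_0}\lesssim\rho^{1/2}$. Using the displayed inequality
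again, and then \eqref{eq:areas}, we obtain
\begin{equation}\label{eq:slow}
 \abs{d\ell}\lesssim\rho^{3/4}=p^{-5/8}\ \text{ on }M_{1/4},\qquad
 \int_{M_{1/4}}\abs{d\ell}^2\,dA\lesssim p^{-1/4}D .
\end{equation}

\smallskip\noindent\emph{Step 4: the curve avoids a tube around a
hyperplane.} By \eqref{eq:areas} and \eqref{eq:mass}, for each fixed $r$
we have $\sup_{M_r}\abs{dx}\ge c_rp^{-1/2}$ for large $p$, with $c_r>0$.
We can therefore choose points $s\in M$ with
\[
 w:=x(s)\longrightarrow z_0,\qquad\abs{dx}(s)\ge p^{-9/16}.
\]
At these points $\abs{d\ell}=o(\abs{dx})$ by \eqref{eq:slow}, and
$\beta\to0$. Hence, in our chart,
\[
 \gamma_s'(0)=\tau'\bigl((0,1,0,\ldots,0)+o(1)\bigr),\qquad
 \abs{\tau'}\gtrsim p^{-9/16}.
\]
So $\abs{\gamma_s'(0)\cdot z}\gtrsim p^{-9/16}$ uniformly for
$z\in U_{1/4}$. If also $z\in X$, then $\gamma_s\cdot z$ has no simple
zero, and Lemma~\ref{lem:glaeser} gives $\abs{w\cdot z}\gtrsim p^{-9/8}$.
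Let $f=(w\cdot x)/x_1$, where $x_1$ is the first coordinate of $x$. This
is a meromorphic function on $M$ of degree at most $D$, and for large $p$
\begin{equation}\label{eq:tube}
 \abs f>p^{-2}\quad\text{on }M_{1/4}.
\end{equation}

\smallskip\noindent\emph{Step 5: the area near $z_0$ is small.} As
$w\to z_0$, the function $z\mapsto w\cdot z$ converges to $i(\tau-i)$ in
$C^1$ on the closure of $U_{1/4}$. For large $p$ this has three
consequences:
\begin{itemize}
\item on $M_{1/4}$, the inequality $\abs f\le1/8$ implies
$\abs{\tau-i}<1/5$;
\item on $M_{1/20}$, we have $\abs f\le1/16$;
\item on $M_{1/4}$, we have $\abs{dx}\lesssim\abs{df}+\abs{d\ell}$.
\end{itemize}
Fix a smooth function $\chi(\ell)\ge0$ that equals $1$ for
$\abs\ell\le1/8$ and vanishes for $\abs\ell\ge1/5$. Put
$\psi(t)=\max\{1-64t^2,0\}^2$. By \eqref{eq:tube} and the first
consequence, $\chi\,\psi(\abs f)\,d\arg f$ is a $C^1$ one-form with
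compact support in $M_{1/4}$. Stokes' theorem gives
\[
 -\int_{M_{1/4}}\chi\,\psi'(\abs f)\,d\abs f\wedge d\arg f
 =\int_{M_{1/4}}\psi(\abs f)\,d\chi\wedge d\arg f .
\]
Here $\abs f\,d\abs f\wedge d\arg f=\abs{df}^2dA$. The function
$-\psi'(t)/t$ is nonnegative, and it is at least $192$ for $t\le1/16$. So
the left side is at least $\int_{M_{1/20}}\abs{df}^2dA$. By the
Cauchy--Schwarz inequality and \eqref{eq:tube}, the right side is at most
a constant times
\[
 \Bigl(\int_{M_{1/4}}\abs{d\ell}^2dA\Bigr)^{1/2}
 \Bigl(\int_{\{p^{-2}<\abs f<1\}}\frac{\abs{df}^2}{\abs f^2}\,dA\Bigr)^{1/2}
 \lesssim(p^{-1/4}D)^{1/2}(D\log p)^{1/2}=o(D).
\]
The first factor was estimated by \eqref{eq:slow}, and the second by the
change of variables formula for a map of degree at most $D$. The third
consequence and \eqref{eq:slow} now give
$\int_{M_{1/20}}\abs{dx}^2dA=o(D)$, contradicting \eqref{eq:mass}.
\end{proof}

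The hypothesis $b\ge2$ enters only through \eqref{eq:nosimple}. For odd
$p$, the kernel is the positive semidefinite polynomial $(x\cdot y)^p$ on
every small cap, so positivity places no restriction on the local shape of
a support. Our methods do not decide the odd exponents $p\ge5$ in
dimensions $d\ge3$.

\end{document}
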